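\documentclass{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\FPdim}{\mathrm{FPdim}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\field}{\Bbbk}

\title{Character sums, triangular prisms and categorification}
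\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Liu, Palcoux, Ren and Vercleyen on triangular prism equations and categorification. The hardest step in their work is that the fusion ring $\mF_{210}$ has no categorification in characteristic zero, which they obtain from a polynomial system in twenty variables and a computer certificate. We prove it by hand, using three character sums over the Drinfeld center, the categorical Burnside lemma and a congruence modulo $5$. We exclude $\mF_{660}$ in every characteristic by a short argument with idempotents. With the known census, this recovers the classification of the Grothendieck rings of non-pointed unitary simple integral $1$-Frobenius fusion categories of rank at most $8$ and dimension at most $20000$. The identification of the prism equations with the pentagon equations becomes a single substitution once the faces of the prism are numbered.
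\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Fusion rings go back to the based rings of Lusztig \cite{Lus}, and the general theory of fusion categories to Etingof, Nikshych and Ostrik \cite{ENO05}. A \emph{categorification} of a fusion ring is a fusion category having it as Grothendieck ring. The associator of such a category is encoded by $F$-symbols, which satisfy the \emph{pentagon equations} (PE). Liu, Palcoux, Ren and Vercleyen \cite{LPRV} study them through the \emph{triangular prism equations} (TPE), which compare the cutting of a prism into two tetrahedra with its cutting into three.

The introduction of \cite{LPRV} states two theorems, and we prove both without using any of the lemmas of that paper. The first is the following.

\begin{theorem}\label{thm:main}
In a spherical fusion category, an invertible change of variables turns the pentagon equations into the triangular prism equations.
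\end{theorem}

The calculation behind it is the classical derivation of the $2$--$3$ identity for $6j$-symbols, as in Barrett and Westbury \cite[\S5]{BW96}, and we claim no new idea here. We number the five faces of the prism and name every edge and vertex by the faces it touches. The diagram moves of \cite[\S\S4--5]{LPRV} are then unnecessary. Our main contribution concerns the second theorem, Theorem~\ref{thm:class} below.

\subsection*{General categorification criteria}
Let $\mC$ be an integral fusion category with commutative Grothendieck ring. A character of this ring can be evaluated on every object of the Drinfeld center $\mZ(\mC)$. Proposition~\ref{prop:sums} computes three sums of these values. One is a sum of squares, so a character of small formal codegree vanishes on all but a few simple objects of $\mZ(\mC)$. Proposition~\ref{prop:prime} restricts the dimensions of these objects when $\FPdim(\mC)$ is square-free.

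The tools are standard. Finding an object of prime power dimension in the center and then applying the categorical Burnside lemma is a method of \cite{ENO11}; see also Dong, Natale and Vendramin \cite{DNV15}. The identity from which we derive the three sums is the one Morrison and Walker \cite{MW17} use to compute induction matrices.

A separate criterion, Proposition~\ref{prop:five}, holds in every characteristic. It rests on the same empty intersection as the zero-spectrum criterion of \cite[\S6.3]{LPRV}, but its proof uses no $F$-symbols.

\subsection*{Applications and motivation}
A fusion ring is \emph{integral} if its basis elements have integer Frobenius--Perron dimensions, and then \emph{$1$-Frobenius} if these divide the dimension of the ring. It is \emph{pointed} if they all equal $1$, and \emph{simple} if it has no proper nontrivial fusion subring. The same words apply to a fusion category through its Grothendieck ring. A non-pointed simple integral fusion category not of the form $\Rep(G)$ would fail to be weakly group-theoretical, and would settle \cite[Question~2]{ENO11}. Computer searches for one \cite{LPW21,BP24,ABDP} left two unitary candidates in the range below, the rings $\mF_{210}$ and $\mF_{660}$. Excluding them gives the second theorem of \cite{LPRV}.

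\begin{theorem}\label{thm:class}
Let $\mC$ be a unitary fusion category that is simple, integral, $1$-Frobenius and not pointed. If $\mC$ has rank at most $8$ and $\FPdim(\mC)\le20000$, then its Grothendieck ring is the character ring of $\PSL(2,q)$ for some $q\in\{4,7,9,11\}$.
\end{theorem}

The difficult case is $\mF_{210}$. In \cite{LPRV}, a localization of the TPE produces two systems of twelve equations in ten variables each, together with an equation coupling them. A computer certificate, ending with a $196\times196$ determinant, shows that there is no common solution. An approach through the center was suggested in discussions with Morrison and Etingof reported in \cite[\S7.1]{LPRV} and \cite[\S1.5]{ABDP}. The attempt in \cite{ABDP} to list all induction matrices found $17843535$ possibilities for one block alone.

We do not determine the induction matrix. We follow only the character of formal codegree $6$, which is congruent to the dimension modulo $6$. The exclusion then comes down to the fact that none of $0$, $28$, $56$, $\pm63$ is congruent to $4$ modulo $5$. To our knowledge this is the first proof that needs no computer. Both exclusions are obtained in the same generality as in \cite{LPRV}.

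\subsection*{Organization and verification}
\S\ref{sec:pre} fixes conventions and states the results we quote. \S\ref{sec:PE} proves Theorem~\ref{thm:main} and is independent of what follows. \S\ref{sec:crit} proves the criteria, and \S\ref{sec:app} applies them. The only computer-assisted input is the census (Theorem~\ref{thm:census}). It is also an input of \cite{LPRV}, we do not reprove it, and it is used only to pass from the two exclusions to Theorem~\ref{thm:class}.

\section{Conventions and quoted results}\label{sec:pre}

We follow \cite{EGNO15}. Fusion categories are taken over an algebraically closed field $\field$. This loses nothing for non-existence statements, since a categorification of a fusion ring over any field is split and its scalars can be extended. We write $[X:Y]$ for the multiplicity of a simple object $Y$ in $X$.

A \emph{character} of a commutative fusion ring is a unital homomorphism $\varphi$ to $\mathbb C$. It satisfies $\varphi(b^*)=\overline{\varphi(b)}$ on the basis, and distinct characters are orthogonal. Its \emph{formal codegree} is $f_\varphi=\sum_b|\varphi(b)|^2$.

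\subsection{Graphical conventions}\label{sub:graph}
We take spherical fusion categories to be strictly pivotal, as we may \cite[Theorem~2.2]{NS07}. The dimension $d_X$ of a simple object is nonzero \cite[Proposition~4.8.4]{EGNO15}. Put
\[
 H(U,V,W)=\Hom(\one,U\otimes V\otimes W).
\]
Rotation identifies $H(U,V,W)$ with $H(V,W,U)$, and three rotations give the identity. A vector in this space can therefore label a trivalent vertex with cyclically ordered legs. A labelled graph on the oriented sphere has a value in $\field$, which is multilinear in the vertex labels and invariant under isotopy \cite{BW96}, \cite[Chapters~2 and~12]{TV17}.

Joining three pairs of legs gives a perfect pairing of $H(U,V,W)$ with $H(W^*,V^*,U^*)$. A prime denotes the dual basis for this pairing. If the legs of four vertex labels are matched so as to form a tetrahedral graph, we write $\langle u,v,w,z\rangle$ for its value. The cyclic orders determine the embedding up to isotopy, so the order in which $u,v,w,z$ are listed does not matter.

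\subsection{The Drinfeld center}\label{sub:center}
Let $\mC$ be an integral fusion category over $\mathbb C$, and put $D=\FPdim(\mC)$. It has a spherical structure with $d_X=\FPdim(X)$ \cite[Propositions~8.23 and~8.24]{ENO05}. Its center $\mZ(\mC)$ is an integral non-degenerate braided fusion category of dimension $D^2$ \cite{EGNO15}. Let $F:\mZ(\mC)\to\mC$ be the forgetful functor and $I$ its adjoint, so that $[I(X):Z]=[F(Z):X]$ for simple $X$ and $Z$. We use the following general facts.
\begin{enumerate}[label=\textup{(Z\arabic*)},leftmargin=3em]
\item\label{Z:FI} $F(I(X))\cong\bigoplus_Y Y\otimes X\otimes Y^*$, where $Y$ runs over the simple objects of $\mC$ \cite[Proposition~5.4]{ENO05}.
\item\label{Z:unit} If the Grothendieck ring of $\mC$ is commutative, then $I(\one)$ is a sum of pairwise non-isomorphic simple objects, one of dimension $D/f_\varphi$ for each character $\varphi$ \cite[Theorem~2.13]{Os15}.
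\item\label{Z:div} The dimension of a simple object of $\mZ(\mC)$ divides $D$ \cite[Lemma~1.2]{EG98}, \cite[Theorem~2.11]{ENO11}.
\item\label{Z:burn} (Burnside lemma.) If $\mZ(\mC)$ has a simple object of prime power dimension greater than $1$, then it has a nontrivial symmetric fusion subcategory \cite[Corollary~7.2]{ENO11}.
\item\label{Z:cent} A fusion subcategory $\mE\subseteq\mZ(\mC)$ and its centralizer $\mE'$ satisfy $\FPdim(\mE)\FPdim(\mE')=D^2$ \cite[Theorem~3.2]{Mu03}. The dimension of a fusion subcategory divides that of any fusion category containing it \cite[Proposition~8.15]{ENO05}.
\item\label{Z:del} A symmetric fusion category over $\mathbb C$ is tensor equivalent to $\Rep(G)$ for a finite group $G$ \cite{De02}.
\end{enumerate}

\section{Pentagon and triangular prism equations}\label{sec:PE}

In this section $\mC$ is a spherical fusion category over $\field$, with fixed representatives of its simple objects.

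\subsection{Pentagon equations}
For $0\le a<b\le4$ choose a representative $Y_{ab}$, and put $Y_{ba}=Y_{ab}^*$ and $d_{ab}=d_{Y_{ab}}$. Write $[abc]=H(Y_{ab},Y_{bc},Y_{ca})$, so that $[abc]=[bca]=[cab]$. For $a<b<c$, bending legs gives
\[
 [acb]\cong\Hom(Y_{ab}\otimes Y_{bc},Y_{ac}),\qquad
 [abc]\cong\Hom(Y_{ac},Y_{ab}\otimes Y_{bc}),
\]
and the pairing of these spaces becomes $\tr(m\circ q)$. Let $m_{abc}$ denote a vector in a chosen basis of the first space, and put $q_{abc}=m_{abc}'$. If $m$ is a basis vector with source $Y_{ab}\otimes Y_{bc}$ and any representative as target, Schur's lemma gives
\begin{equation}\label{eq:schur}
 m\circ q_{abc}=d_{ac}^{-1}\,\id\quad\text{if }m=m_{abc},\qquad
 m\circ q_{abc}=0\quad\text{otherwise}.
\end{equation}

For $i<j<k<l$ the $F$-symbols are defined by
\begin{equation}\label{eq:F}
 m_{ikl}\circ(m_{ijk}\otimes\id)=\sum_{Y_{jl},\,m_{jkl},\,m_{ijl}}F_{ijkl}\;m_{ijl}\circ(\id\otimes m_{jkl}).
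\end{equation}
Thus $F_{ijkl}$ depends on the six objects and four basis vectors whose indices lie in $\{i,j,k,l\}$. Consider
\[
 L=m_{034}\circ(m_{023}\otimes\id)\circ(m_{012}\otimes\id\otimes\id),\qquad
 R=m_{014}\circ(\id\otimes m_{124})\circ(\id\otimes\id\otimes m_{234}).
\]
The PE says that the two ways of computing the coefficient of $R$ in $L$ by \eqref{eq:F} agree:
\begin{equation}\label{eq:PE}
 \sum_{m_{024}}F_{0124}F_{0234}=\sum_{Y_{13}}\ \sum_{m_{013},\,m_{123},\,m_{134}}F_{0134}F_{1234}F_{0123}.
\end{equation}

\begin{lemma}\label{lem:FT}
Put $T_{ijkl}=\langle m_{ikl},m_{ijk},q_{jkl},q_{ijl}\rangle$, where each leg $Y_{ab}$ is joined to the leg $Y_{ba}$. Then $F_{ijkl}=d_{jl}\,T_{ijkl}$.
\end{lemma}
\begin{proof}
Compose \eqref{eq:F} with $(\id\otimes q_{jkl})\circ q_{ijl}$ and take the trace. The string diagram on the left is the tetrahedral graph $T_{ijkl}$. By \eqref{eq:schur} one term survives on the right, and it equals $d_{jl}^{-1}F_{ijkl}$.
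\end{proof}

\subsection{TPE versus PE}
We recall the TPE from \cite[\S4.3]{LPRV}. Take objects $X_1,\dots,X_9$ and vectors $\alpha_1,\dots,\alpha_6$ in the spaces listed in the second column of Table~\ref{tab}. Let $X$ run over the simple objects, and let $\beta_0,\dots,\beta_3$ run over bases of their listed spaces. The equation is
\begin{equation}\label{eq:TPE}
\begin{aligned}
 &\sum_{\beta_0}\langle\alpha_1,\alpha_2,\alpha_3,\beta_0'\rangle\langle\alpha_4,\alpha_5,\alpha_6,\beta_0\rangle\\
 &\qquad=\sum_Xd_X\sum_{\beta_1,\beta_2,\beta_3}
 \langle\alpha_1,\alpha_4,\beta_1,\beta_3'\rangle
 \langle\alpha_2,\alpha_5,\beta_2,\beta_1'\rangle
 \langle\alpha_3,\alpha_6,\beta_3,\beta_2'\rangle .
\end{aligned}
\end{equation}
In each bracket a leg $X_i$ is joined to the leg $X_i^*$, and $X$ to $X^*$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\[
\begin{array}{c|c|c|c}
\text{Vertex}&\text{Space}&\text{Space under \eqref{eq:dict}}&\text{Vector}\\\hline
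\alpha_1&H(X_4,X_1,X_6^*)&[140]&q_{014}\\
\alpha_2&H(X_5,X_2,X_4^*)&[124]&q_{124}\\
\alpha_3&H(X_6,X_3,X_5^*)&[102]&m_{012}\\
\alpha_4&H(X_9^*,X_1^*,X_7)&[304]&m_{034}\\
\alpha_5&H(X_7^*,X_2^*,X_8)&[342]&q_{234}\\
\alpha_6&H(X_8^*,X_3^*,X_9)&[320]&m_{023}\\\hline
\beta_0&H(X_3,X_2,X_1)&[024]&q_{024}\\
\beta_1&H(X_4^*,X,X_7^*)&[413]&q_{134}\\
\beta_2&H(X_5^*,X,X_8^*)&[213]&m_{123}\\
\beta_3&H(X_6^*,X,X_9^*)&[013]&q_{013}
\end{array}
\]
\caption{The vertices of the TPE. A prime exchanges $m$ and $q$.}\label{tab}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Substitute Lemma~\ref{lem:FT} in \eqref{eq:PE}. The left side acquires the factor $d_{14}d_{24}$, and the right side the factor $d_{14}d_{24}d_{13}$. So the invertible substitution $F_{ijkl}=d_{jl}T_{ijkl}$ turns \eqref{eq:PE} into
\begin{equation}\label{eq:TT}
 \sum_{m_{024}}T_{0124}T_{0234}=\sum_{Y_{13}}d_{13}\sum_{m_{013},\,m_{123},\,m_{134}}T_{0134}T_{1234}T_{0123}.
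\end{equation}
Now set
\begin{equation}\label{eq:dict}
 (X_1,\dots,X_9;X)=(Y_{40},Y_{24},Y_{02},Y_{14},Y_{12},Y_{10},Y_{43},Y_{23},Y_{03};Y_{13}),
\end{equation}
and assign the vertex labels by the last column of Table~\ref{tab}. Each bracket in \eqref{eq:TPE} then has the same four vertices as the $T$ in the same position in \eqref{eq:TT}. Hence the two equations agree term by term.

Up to isomorphism, this gives every TPE with simple edge labels and basis vectors at the vertices. Multilinearity allows arbitrary vectors. For arbitrary $X_1,\dots,X_9$, decompose each into simple summands and choose the bases $\beta_i$ compatibly. By multilinearity we may assume that each $\alpha_j$ lies in a single summand along each of its legs. If the two ends of some $X_i$ select different summands, both sides of \eqref{eq:TPE} vanish. Otherwise the surviving terms form a TPE with simple labels.
\end{proof}

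\begin{remark}
Both sides of \eqref{eq:TPE} equal the value of the prism. Indeed, by \eqref{eq:schur} the coefficient of $R$ in $L$ is
\[
 d_{14}d_{24}\,\tr\bigl(L\circ(\id\otimes\id\otimes q_{234})\circ(\id\otimes q_{124})\circ q_{014}\bigr).
\]
The diagram of this trace is the prism with vertices $\alpha_1,\dots,\alpha_6$. Its faces are $0,\dots,4$, the triangular ones being $1$ and $3$.
\end{remark}

\section{Categorification criteria}\label{sec:crit}

\subsection{Criteria from the Drinfeld center}
Let $\mC$ be an integral fusion category over $\mathbb C$. In the sums below, $Z$ runs over the simple objects of $\mZ(\mC)$.

\begin{proposition}[Character sums]\label{prop:sums}
Suppose that the Grothendieck ring of $\mC$ is commutative. Let $\chi\ne\FPdim$ be a real-valued character with formal codegree $f$, and put $\chi_Z=\chi(F(Z))$. Then
\[
 \sum_{Z\subseteq I(\one)}\chi_Z=f,\qquad \sum_Z\chi_Z^2=f^2,\qquad \sum_Zd_Z\chi_Z=0.
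\]
\end{proposition}
\begin{proof}
For a simple object $X$ of $\mC$, apply $\chi$ to \ref{Z:FI}. This gives
\[
 \sum_Z[F(Z):X]\,\chi_Z=f\,\chi(X).
\]
The case $X=\one$ is the first identity, because $I(\one)$ is multiplicity-free by \ref{Z:unit}. Multiplying by $\chi(X)$ and summing over $X$ gives the second. Multiplying by $d_X$ and summing over $X$ gives the third, since $\chi$ is orthogonal to $\FPdim$.
\end{proof}

\begin{proposition}\label{prop:prime}
Suppose that $D=\FPdim(\mC)$ is square-free and that $\one$ is the only invertible object of $\mZ(\mC)$. Then the dimension of every simple object $Z\ne\one$ of $\mZ(\mC)$ is a composite divisor of $D$.
\end{proposition}
\begin{proof}
By \ref{Z:div} the integer $d_Z$ divides $D$, and $d_Z\ne1$ by hypothesis. If $d_Z$ is prime, then \ref{Z:burn} and \ref{Z:del} give a symmetric subcategory $\mE\simeq\Rep(G)$ of $\mZ(\mC)$ with $G\ne1$. Since $\mE\subseteq\mE'$, \ref{Z:cent} shows that $|G|^2$ divides $D^2$. Thus $G$ has square-free order and is solvable. So it has a nontrivial one-dimensional representation, which is an invertible object of $\mZ(\mC)$ other than $\one$. This is a contradiction.
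\end{proof}

\subsection{A criterion from the fifth tensor power}

\begin{proposition}\label{prop:five}
Let a commutative fusion ring have distinct basis elements $V$, $V^*$, $A=A^*$ and $B=B^*$ with $V^2=V^*+A+B$. Suppose that, of the three elements $V,A,B$, the product $VV^*$ contains none, $VA$ contains exactly $B$, and $VB$ contains exactly $A$. Then the ring has no categorification in any characteristic.
\end{proposition}
\begin{proof}
The hypothesis says that for $X,Y\in\{V^*,A,B\}$,
\begin{equation}\label{eq:AB}
 VXY\text{ contains the unit if and only if }\{X,Y\}=\{A,B\}.
\end{equation}
In a categorification, let $e_{V^*}+e_A+e_B=\id_{V\otimes V}$ be the projections onto the three summands. Write $e_X^i$ for $e_X$ acting on the factors $i,i+1$ of $V^{\otimes5}$. Since $A\otimes V\otimes B$ contains $\one$, there is a nonzero $g:V^{\otimes5}\to\one$ with $g=ge_A^1=ge_B^4$.

The morphism $ge_Y^3=ge_A^1e_Y^3$ factors through $A\otimes Y\otimes V$, so by \eqref{eq:AB} it vanishes unless $Y=B$. Likewise $ge_X^2=ge_B^4e_X^2$ factors through $V\otimes X\otimes B$ and vanishes unless $X=A$. Hence
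\[
 g=ge_A^2=ge_B^3 .
\]
Let $p_U$ project the three middle factors onto their isotypic component of type $U$, and choose a simple $U$ with $gp_U\ne0$. Then $V\otimes U\otimes V$ contains $\one$, so $U\in\{V,A,B\}$. As $e_A^2p_U\ne0$, the object $U$ occurs in $A\otimes V$, so $U=B$. As $e_B^3p_U\ne0$, it occurs in $V\otimes B$, so $U=A$. This is a contradiction.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Fusion ring \texorpdfstring{$\mF_{210}$}{F210}}
This commutative ring is the member $q=6$ of the family in \cite{LPR23} that interpolates the character rings of $\PSL(2,q)$. Its basis is $1,5_1,5_2,5_3,6,7_1,7_2$, each element being named by its dimension. It is determined by its character table \cite[\S7.1]{LPRV}, in which $\zeta_n=e^{2\pi\mathrm i/n}$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
 &\FPdim&\chi&\varphi_a\ (a=1,2,3)&\psi_b\ (b=1,2)\\\hline
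 1&1&1&1&1\\
 5_j&5&-1&-\zeta_7^{aj}-\zeta_7^{-aj}&0\\
 6&6&0&-1&1\\
 7_j&7&1&0&\zeta_5^{bj}+\zeta_5^{-bj}\\\hline
 \text{formal codegree}&210&6&7&5
\end{array}
\]
The first two columns are congruent modulo $6$.

\begin{theorem}\label{thm:210}
No fusion category in characteristic zero has Grothendieck ring $\mF_{210}$.
\end{theorem}
\begin{proof}
Suppose that $\mC$ is one. Its structure constants lie in a finitely generated field, which embeds in $\mathbb C$, so we may work over $\mathbb C$. For a simple object $Z$ of $\mZ(\mC)$ put $\chi_Z=\chi(F(Z))$. This is an integer, and
\begin{equation}\label{eq:mod6}
 \chi_Z\equiv d_Z\pmod6 .
\end{equation}
Proposition~\ref{prop:sums} gives
\begin{equation}\label{eq:three}
 \sum_{Z\subseteq I(\one)}\chi_Z=6,\qquad\sum_Z\chi_Z^2=36,\qquad\sum_Zd_Z\chi_Z=0 .
\end{equation}

\emph{Step 1: the dimensions.} By \ref{Z:unit} the simple summands of $I(\one)$ have dimensions $1,35,30,30,30,42,42$. Let $W$ be the one of dimension $35$. An invertible object $Z$ of $\mZ(\mC)$ has $F(Z)\cong\one$, so it occurs in $I(\one)$ and is therefore the unit. By Proposition~\ref{prop:prime}, $d_Z$ is a composite divisor of $210$ for every $Z\ne\one$.

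\emph{Step 2: remove $\one$ and $W$.} Since $\chi_{\one}=1$, the sum of squares gives $|\chi_Z|<6$ for all $Z$. By \eqref{eq:mod6}, $\chi_Z=0$ whenever $6$ divides $d_Z$. The first sum in \eqref{eq:three} thus reads $1+\chi_W=6$, so $\chi_W=5$. The other two become
\begin{equation}\label{eq:rest}
 \sum_{Z\ne\one,W}\chi_Z^2=10,\qquad\sum_{Z\ne\one,W}d_Z\chi_Z=-176\equiv4\pmod5 .
\end{equation}

\emph{Step 3: reduce modulo $5$.} A term $d_Z\chi_Z$ in \eqref{eq:rest} vanishes modulo $5$ if $d_Z$ is divisible by $5$ or by $6$. The only other composite divisors of $210$ are $14$ and $21$. As $|\chi_Z|\le3$, the congruence \eqref{eq:mod6} gives
\[
 \chi_Z=2\ \text{ if }d_Z=14,\qquad\chi_Z=\pm3\ \text{ if }d_Z=21 .
\]
The squares add up to at most $10$. So among the objects of dimension $14$ or $21$ there are either at most two, all of dimension $14$, or exactly one, of dimension $21$. Their total contribution to $\sum d_Z\chi_Z$ is one of
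\[
 0,\ 28,\ 56,\ 63,\ -63,\qquad\text{that is,}\qquad0,\ 3,\ 1,\ 3,\ 2\pmod5 .
\]
None of these is $4$, contradicting \eqref{eq:rest}.
\end{proof}

\begin{remark}
The relations \eqref{eq:mod6} and \eqref{eq:three} alone are consistent. Take for $(d_Z,\chi_Z)$ the seven pairs given by the basis of $\mF_{210}$, the pair $(35,5)$, and five copies of $(35,-1)$. This is the pattern one would expect from a group of order $210$ with the character table above. It contains objects of prime dimension, and Proposition~\ref{prop:prime} rules it out.
\end{remark}

The passage to positive characteristic is the lifting argument of \cite[\S7.1]{LPRV}, specialized to this ring.

\begin{corollary}
No pivotal fusion category in positive characteristic has Grothendieck ring $\mF_{210}$.
\end{corollary}
\begin{proof}
Every character except $\FPdim$ vanishes on the product $r$ of the basis elements $5_1$, $6$ and $7_1$. Hence $xr=\FPdim(x)\,r$ for all $x\in\mF_{210}$. In a pivotal categorification over $\field$, the dimension is a homomorphism $\delta:\mF_{210}\to\field$ that is nonzero on the basis \cite[Propositions~4.7.12 and~4.8.4]{EGNO15}. So $\delta(r)\ne0$, and $\delta$ is the image of $\FPdim$ in $\field$. The global dimension is then $210=\delta(r)\ne0$. A fusion category of nonzero global dimension lifts to characteristic zero with the same Grothendieck ring \cite[Theorem~9.16.1]{EGNO15}, contradicting Theorem~\ref{thm:210}.
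\end{proof}

\subsection{Fusion ring \texorpdfstring{$\mF_{660}$}{F660}}
This commutative ring has basis $b_0=1,b_1,\dots,b_7$, of dimensions $1,5,5,10,10,11,12,12$. Duality exchanges $b_1$ and $b_2$ and fixes the other elements. Of its fusion rules \cite[\S7.2]{LPRV} we need only
\begin{align*}
 b_1^2&=b_2+b_3+b_4,& b_1b_3&=b_2+b_4+b_5+b_6+b_7,\\
 b_1b_2&=b_0+b_6+b_7,& b_1b_4&=b_2+b_3+b_5+b_6+b_7.
\end{align*}

\begin{theorem}\label{thm:660}
No fusion category, in any characteristic, has Grothendieck ring $\mF_{660}$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:five} with $(V,A,B)=(b_1,b_3,b_4)$.
\end{proof}

\subsection{The classification}
We quote the census begun in \cite{LPW21} and extended in \cite{BP24}; the part we need is reported in \cite[\S\S1.4--1.5]{ABDP}. Write $M_b$ for the fusion matrix of a basis element $b$.

\begin{theorem}[Census]\label{thm:census}
Let $\mF$ be a non-pointed simple integral $1$-Frobenius fusion ring of rank at most $8$ with $\FPdim(\mF)\le20000$. Suppose that its formal codegrees are integers dividing $\FPdim(\mF)$, and that $\sum_b\FPdim(b)^{-1}M_b^{\otimes3}$ is positive semidefinite. Then $\mF$ is $\mF_{210}$, $\mF_{660}$, or the character ring of $\PSL(2,q)$ with $q\in\{4,7,9,11\}$.
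\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The Grothendieck ring of $\mC$ satisfies the condition on formal codegrees because $\mC$ is integral \cite[Theorem~2.13]{Os15}, \cite{ABDP}. It satisfies the positivity condition because $\mC$ is unitary: this is the primary $3$-criterion of \cite{HLPW24}. So Theorem~\ref{thm:census} applies, and Theorems~\ref{thm:210} and~\ref{thm:660} leave only the four character rings.
\end{proof}

\end{document}
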